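\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm}

\begin{document}

\title{The convergence theory of the Krylov iterative solver IDR($s$) for
nonsymmetric linear systems: a comparison with full GMRES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Convergence Theory of IDR($s$)}
\institute{}
\maketitle

\begin{abstract}
For a large nonsymmetric system $Ax=b$, the IDR($s$) method stores only $O(s)$
vectors and tests its residuals against $s$ random shadow vectors. Experiments
have shown since 2008 that {\em its convergence approaches that of full GMRES as
$s$ grows}, but this has been explained only in a model that treats dependent
test vectors as independent. We prove it for the method itself, in exact
arithmetic. Let $A$ be any nonsingular matrix with condition number $\kappa$, let
the shadow vectors be real or complex Gaussian, and let $t_k$ be the relative
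residual norm of full GMRES at step $k=js$. With probability at least $1-\delta$,
for all $j$ at once, the relative residual norm of IDR($s$) after $k+j$
matrix-vector products is at most $(k/\delta)^c(8\kappa^4)^j\,t_k^{1-2/s}$, where
$c$ is an absolute constant. Nothing is assumed about the eigenvalues, the
eigenvectors or the right-hand side, and the bound does not involve the
dimension. It follows that (i) every linear convergence factor of GMRES is
attained by IDR($s$) up to a factor $1+O(1/s)$, and (ii) for every fixed $s\geq3$,
IDR($s$) inherits the superlinear convergence of GMRES. Diagonal examples show
that, for the Petrov--Galerkin residual underlying the method, both a loss of
order $1/s$ in the exponent and a power of $\kappa$ per cycle are unavoidable. The
proof rests on Lagrange interpolation at the zeros of a random combination of the
left residual polynomials.
\end{abstract}

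\section{Introduction and Preliminaries}\label{intro}

Consider the linear system
\begin{equation}\label{eq1}
Ax=b,\qquad A\in\mathbb{F}^{n\times n},\quad b\in\mathbb{F}^n,
\end{equation}
where $\mathbb{F}$ is $\mathbb{R}$ or $\mathbb{C}$ and $A$ is nonsingular. We write
$\|\cdot\|$ for the 2-norm and $\kappa=\|A\|\|A^{-1}\|$. Let $r_0=b-Ax_0\neq0$ be
the initial residual, and let $\Pi_k$ be the set of polynomials $p$ of degree at
most $k$ with $p(0)=1$. After $k$ products with $A$, a Krylov solver has a residual
$p(A)r_0$ with $p\in\Pi_k$. Full GMRES \cite{saad} computes the smallest such
residual $r_k^G$, and we take
\begin{equation}\label{tk}
t_k=\frac{\|r_k^G\|}{\|r_0\|}=\min_{p\in\Pi_k}\frac{\|p(A)r_0\|}{\|r_0\|}
\end{equation}
as the standard of reference.

GMRES stores $k$ vectors, and optimal short recurrences exist only for very
special matrices \cite{faber}. Whether a short recurrence can be {\em nearly}
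optimal is a classical question \cite[Chapter 6]{greenbaum}. The usual candidates
are BiCG \cite{fletcher} and its descendants QMR \cite{freund} and Bi-CGSTAB
\cite{vorst}. They impose orthogonality to a second Krylov subspace, generated by
a shadow vector. Their convergence is known to be hard to analyze
\cite{templates}, and the standard bounds, such as those of \cite{freund}, contain
quantities that are available only after the iteration has been run.

Yeung and Chan \cite{yeungchan} used several shadow vectors in ML($s$)BiCG and
ML($s$)BiCGSTAB. Sonneveld and van Gijzen \cite{idr} introduced the closely
related method IDR($s$); see also \cite{gutknecht,simoncini,sleijpen10,alg913}.
It needs $O(s)$ vectors of storage and no products with $A^*$, and its $s$ shadow
vectors are normally drawn at random. Generically it terminates within about
$n+n/s$ products \cite{idr}, and Yeung \cite{yeung} has studied the probability of
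breakdown. These results do not address the feature that made the method popular:
as $s$ increases, its convergence curve moves towards that of full GMRES
\cite{idr,sonneveld}.

The closest earlier work is that of Sonneveld \cite{sonneveld}. He splits the
residual polynomial into a damping factor and a Petrov--Galerkin factor, and he
models the test vectors of the latter as independent Gaussian vectors. In this
model the Petrov--Galerkin residual exceeds $\|r_k^G\|$ by a random factor of
typical size $\sqrt{k}$, in good agreement with his experiments for large $s$. The
true test vectors, however, form a block Krylov sequence. They are independent
only for $k\leq s$, whereas the method is meant for $k\gg s$.

Two other lines of work are related. Random block Krylov matrices have been
studied in \cite{chen,nie,peng,shao}, for symmetric matrices and with bounds that
depend on eigenvalue gaps. Sketched GMRES \cite{nakatsukasa} and randomized
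two-sided Gram--Schmidt \cite{grigori} use sketches whose dimension grows with $k$,
and they do not keep a fixed amount of storage. To our knowledge, no a priori
convergence bound for IDR($s$) is known, and the following question has remained
open: {\em Does the convergence of IDR($s$) with random shadow vectors approach
that of full GMRES as $s$ grows, uniformly in the dimension and in the number of
iterations? If so, how fast?}

In this paper we answer the question for every nonsingular $A$ and every $r_0$.
The answer is affirmative, and the loss in the convergence factor is $O(1/s)$.

One step of our proof resembles an idea from Jia's analysis of LSQR \cite{jia}. He replaces
the ill-conditioned power basis of a Krylov subspace by the Lagrange polynomials
of a few well-chosen nodes, estimates the Lagrange weights, and concludes that a
Krylov approximation is nearly best. His nodes are the dominant singular values,
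which are assumed to be simple. A general nonsymmetric matrix offers no such
nodes. We let the iteration supply them: they are the zeros of a random
combination of the left residual polynomials. We show that their Lagrange weights
are controlled by the $s$-th root of a quantity that is at most of the size of the
GMRES residual, and this root is the source of the rate $1/s$. We also use an
anticoncentration lemma of Kane \cite{kane} and two classical tools of Mahler
\cite{mahler60,mahler68}.

In Section \ref{alg} we describe IDR($s$) and introduce its right and left
polynomials. In Section \ref{left} we prove three estimates for the left
polynomials. In Section \ref{near} we establish the interpolation theorem and
deduce the main result. In Section \ref{rates} we derive linear and superlinear
convergence rates, and in Section \ref{examples} we show by examples how far the
bound can be improved. Section \ref{concl} concludes the paper.

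Throughout, arithmetic is exact, $s\geq2$, and
$\mathcal{K}_k(C,w)=span\{w,Cw,\ldots,C^{k-1}w\}$. We denote by
$m=\dim\mathcal{K}_n(A,r_0)$ the grade of $r_0$. The shadow matrix
$G=(g_1,\ldots,g_s)\in\mathbb{F}^{n\times s}$ has independent standard normal real
coordinates, and a real system may be treated with $\mathbb{F}=\mathbb{C}$. For a
polynomial $q=\sum_iq^{(i)}z^i$ and $\varrho\geq1$ we put
$$
\|q\|_\varrho=\sum_i|q^{(i)}|\varrho^i,\qquad
q[\zeta,z]=\frac{q(\zeta)-q(z)}{\zeta-z}.
$$
If $\|B\|\leq1$, $|\zeta|\leq\varrho$ and $\deg q\leq d$, then
\begin{equation}\label{normq}
\|q(B)\|\leq\|q\|_\varrho,\qquad \|q[\zeta,B]\|\leq d\,\|q\|_\varrho .
\end{equation}

\section{The IDR($s$) algorithm}\label{alg}

Algorithm~\ref{alg:idr} gives the residual recurrences of IDR($s$) \cite{idr}. The
iterates are updated with the same coefficients, and each new residual costs one
product with $A$. We call each value of $j$ a cycle.

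\begin{algorithm}
\begin{description}
\item[1.] Draw $G$. For $i=1,\ldots,s$, compute a residual $r_i=p_i(A)r_0$ with
$p_i\in\Pi_i$.
\item[2.] For $j=1,2,\ldots$ and $i=j(s+1)-1,\ldots,j(s+1)+s-1$
\begin{description}
\item[(i)] find $u_i$ in the affine hull of $r_{i-s},\ldots,r_i$ with $G^*u_i=0$
\item[(ii)] if $i=j(s+1)-1$, choose $\omega_j\neq0$
\item[(iii)] $r_{i+1}=(I-\omega_jA)u_i$.
\end{description}
\end{description}
\caption{\ The residuals of IDR($s$)}\label{alg:idr}
\end{algorithm}

The parameters $\omega_j$ may depend on $G$ in any way. We require only that
\begin{equation}\label{omega}
0<|\omega_j|\leq\|A^{-1}\|.
\end{equation}
The minimal residual choice and its usual safeguarded version
\cite{sleijpen95,alg913} both satisfy $|\omega_j|\leq\|u_i\|/\|Au_i\|$, which gives
the upper bound in \eqref{omega}. Put $\Omega_j(z)=\prod_{i=1}^j(1-\omega_iz)$. The
following factorization is known \cite{idr,simoncini,sleijpen10}.

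\begin{proposition}\label{factor}
Let $k=js$. If Algorithm~\ref{alg:idr} reaches $r_{k+j}$, then
$r_{k+j}=\Omega_j(A)\hat r_k$, where
\begin{equation}\label{pg}
\hat r_k=R(A)r_0,\quad R\in\Pi_k,\qquad G^*A^l\hat r_k=0,\quad l=0,\ldots,j-1.
\end{equation}
\end{proposition}

{\em Proof}.
We show by induction that each $r_i$ with $j(s+1)\leq i\leq j(s+1)+s$ has the form
$\Omega_j(A)\Psi(A)r_0$, with $\Psi\in\Pi_{i-j}$ and $G^*A^l\Psi(A)r_0=0$ for $l<j$.
This is clear for $j=0$. In cycle $j\geq1$, the induction hypothesis shows that
each of $r_{i-s},\ldots,r_i$ equals $\Omega_{j-1}(A)\Psi(A)r_0$ for some
$\Psi\in\Pi_{i+1-j}$ satisfying the conditions with $l<j-1$. Hence so does $u_i$.
Since $\Omega_{j-1}$ has exact degree $j-1$, the equation $G^*u_i=0$ adds the
condition with $l=j-1$.
\qed

We call $\hat r_k$ the Petrov--Galerkin residual. It does not depend on the
$\omega_j$, and it is the $k$-th residual of ML($s$)BiCG \cite{yeungchan}.

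It is convenient to pass to monic polynomials. Fix $j\geq1$ with $k=js<m$. Neither
$\hat r_k$ nor $r_k^G$ changes when $A$ is scaled, so we assume $\|A^{-1}\|=1$ and set
\begin{equation}\label{reverse}
B=A^{-1},\qquad v=\frac{A^{k+j-1}r_0}{\|A^{k+j-1}r_0\|},\qquad
\ell_a(p)=g_a^*p(B)v,\quad a=1,\ldots,s.
\end{equation}
Then $\|B\|=1$, and $v$ has grade $m$ with respect to $B$. The map
$R\mapsto P(z)=z^kR(1/z)$ is a bijection from $\Pi_k$ onto the monic polynomials of
degree $k$, and
\begin{equation}\label{PR}
\|A^{k+j-1}r_0\|\,P(B)v=A^{j-1}R(A)r_0.
\end{equation}
Therefore \eqref{pg} is equivalent to
\begin{equation}\label{right}
\ell_a(z^iP)=0,\qquad a=1,\ldots,s,\quad i=0,\ldots,j-1.
\end{equation}

\begin{proposition}\label{generic}
Let $n_1,\ldots,n_s\geq1$ and $d=n_1+\cdots+n_s\leq m$. The $d\times d$ matrix with
entries $\ell_a(z^{i+l})$, in row $(a,i)$, $0\leq i<n_a$, and column $l$,
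$0\leq l<d$, is almost surely nonsingular.
\end{proposition}

{\em Proof}.
The determinant is a polynomial in the entries of $\overline{G}$, so it suffices to
find one complex $G$ at which it is nonzero. Let $\lambda_1,\ldots,\lambda_m$ be the
zeros of the minimal polynomial of $v$, repeated according to multiplicity, and let
$d_a=n_1+\cdots+n_a$. The divided difference at $\lambda_1,\ldots,\lambda_{d_a}$
annihilates all multiples of the minimal polynomial, so it equals $\ell_a$ for some
$g_a\in\mathbb{C}^n$. With this choice, the first nonzero entry of row $(a,i)$ is a
one in column $d_a-1-i$. These columns are distinct, and the determinant is $\pm1$.
\qed

Let $H$ be the matrix of Proposition~\ref{generic} with all $n_a=j$. Since $H$ is
almost surely nonsingular, \eqref{right} determines a unique monic $P$ of degree
$k$, the {\em right polynomial}. For a row $\mathbf{q}=(q_1,\ldots,q_s)$ of
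polynomials, write
$$
\langle\mathbf{q},p\rangle=\sum_{a=1}^s\ell_a(q_ap).
$$
The same matrix $H$ determines two $s\times s$ matrix polynomials
$$
Q(z)=z^jI+(\mbox{terms of degree}<j),\qquad
W(z)=z^{j+1}I+(\mbox{terms of degree}<j)
$$
by the requirement that their rows $\mathbf{Q}_\alpha$ and $\mathbf{W}_\alpha$ satisfy
\begin{equation}\label{leftorth}
\langle\mathbf{Q}_\alpha,p\rangle=\langle\mathbf{W}_\alpha,p\rangle=0
\quad\mbox{whenever }\deg p<k.
\end{equation}
We call their $2s^2$ entries the {\em left polynomials} and denote this family by
$\mathcal{F}$. In the language of Hermite--Pad\'e approximation, $P$ is of type II
and the rows of $Q$ and $W$ are of type I. Finally, define
\begin{equation}\label{defh}
h_\alpha=\langle\mathbf{Q}_\alpha,P\rangle=\ell_\alpha(z^jP),\qquad
h'_\alpha=\langle\mathbf{W}_\alpha,P\rangle=\ell_\alpha(z^{j+1}P),\qquad
h=\max_\alpha|h_\alpha|,
\end{equation}
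and
\begin{equation}\label{defw}
y=P(B)v,\qquad w=\min\{\|p(B)v\|:\ p\mbox{ monic of degree }k\}.
\end{equation}
Each $h_\alpha$ and $h'_\alpha$ is the Schur complement of $H$ in a matrix with one
more row and column. In particular, Proposition~\ref{generic} gives $h>0$ almost
surely. Our task is to bound $\|y\|$ in terms of $w$.

\section{Estimates for the left polynomials}\label{left}

We use the following result of Kane \cite[Lemma 9]{kane}.

\begin{lemma}\label{kane}
There is an absolute constant $C$ such that, for every nonzero real polynomial $p$
of degree $d$ on $\mathbb{R}^N$, independent standard Gaussian vectors $X,Y$ and
$\epsilon>0$,
$$
{\rm Prob}\left(|p(X)|\leq\epsilon\,|Y^T\nabla p(X)|\right)\leq Cd^2\epsilon.
$$
\end{lemma}

Given $X$, we have $|Y^T\nabla p|\geq\|\nabla p\|/2$ with probability greater than
$1/2$. Thus $\|\nabla p(X)\|\geq t|p(X)|$ has probability at most $4Cd^2/t$. Now let
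$F$ be a nonzero polynomial of degree $d$ over $\mathbb{F}$ in the entries of
$\overline{G}$, and let $\partial F$ be its gradient in these entries. For $p=|F|^2$
we have $\|\nabla p\|/p=2\|\partial F\|/|F|$, so
\begin{equation}\label{logder}
{\rm Prob}\left(\|\partial F\|\geq t|F|\right)\leq 8Cd^2/t.
\end{equation}

Let $\hat g_a$ be the orthogonal projection of $g_a$ onto
$\mathcal{K}_{k+j+2}(B,v)$. Then $\ell_a(p)=\hat g_a^*p(B)v$ for
$\deg p\leq k+j+1$. Our first theorem says that all the left polynomials nearly
annihilate $y$.

\begin{theorem}\label{grad}
There is an absolute constant $C_1\geq2$ with the following property. Let
$0<\delta<1$ and $K=C_1k^3/\delta$. With probability at least $1-\delta$, for all
$\alpha$ and $a$,
\begin{equation}\label{event}
\|\hat g_a\|\leq K,\qquad\|Q_{\alpha a}(B)y\|\leq K|h_\alpha|,\qquad
\|W_{\alpha a}(B)y\|\leq K|h'_\alpha|.
\end{equation}
\end{theorem}

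{\em Proof}.
Differentiate $h_\alpha=\sum_ag_a^*Q_{\alpha a}(B)P(B)v$ along a direction $\dot G$:
$$
\dot h_\alpha=\sum_{a=1}^s\dot g_a^*Q_{\alpha a}(B)y
+\langle\dot{\mathbf{Q}}_\alpha,P\rangle+\langle\mathbf{Q}_\alpha,\dot P\rangle.
$$
The entries of $\dot{\mathbf{Q}}_\alpha$ have degree less than $j$, and $\dot P$ has
degree less than $k$. By \eqref{right} and \eqref{leftorth}, the last two terms
vanish. Hence $\partial h_\alpha$ consists of the vectors $Q_{\alpha a}(B)y$,
$a=1,\ldots,s$. In the same way, $\partial h'_\alpha$ consists of the vectors
$W_{\alpha a}(B)y$.

As a Schur complement, each $h_\alpha$ and $h'_\alpha$ has the form $F/\det H$, where
$F$ is a polynomial of degree at most $k+1$. If $F$ vanishes identically, so does
the gradient, and the claim is trivial. Otherwise
$$
\left\|\partial\frac{F}{\det H}\right\|\leq\left|\frac{F}{\det H}\right|
\left(\frac{\|\partial F\|}{|F|}+\frac{\|\partial\det H\|}{|\det H|}\right).
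$$
Apply \eqref{logder} with $t=K/2$ to these at most $2s+1$ polynomials. The last two
inequalities in \eqref{event} then fail with probability $O(k^3/K)$. Since the
expected value of $\sum_a\|\hat g_a\|^2$ is at most $2s(k+j+2)$, the first fails
with probability $O(k^2/K^2)$.
\qed

\begin{remark}
The cancellation in $\dot h_\alpha$ is the usual stationarity of Petrov--Galerkin
approximations to bilinear forms; cf.\ \cite{strakos}. Theorem~\ref{grad} is the only
place where the distribution of $G$ is used quantitatively. It requires no lower
bound for $|\det H|$ or for the smallest singular value of $H$, both of which can be
arbitrarily small.
\end{remark}

For the rest of this section we assume \eqref{event} and put
$$
\varrho=1+1/j.
$$
We write $X\lesssim Y$ if $X\leq K^cY$ for an absolute constant $c$. This notation
absorbs absolute constants and fixed powers of $j$ and $s$. We also fix an index
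$\alpha_0$ with $|h_{\alpha_0}|=h$.

\begin{theorem}\label{size}
Every $q\in\mathcal{F}$ satisfies
\begin{equation}\label{sizeq}
\|q(B)y\|\lesssim h,\qquad\|q\|_\varrho\lesssim2^j.
\end{equation}
Moreover,
\begin{equation}\label{hw}
h\lesssim2^jw.
\end{equation}
\end{theorem}

{\em Proof}.
For $|\zeta|>1$, let $S(\zeta)=\hat g_{\alpha_0}^*(\zeta I-B)^{-1}y$. By \eqref{right}
and \eqref{defh}, $\zeta^{j+1}S(\zeta)$ is analytic at infinity and has the value
$h_{\alpha_0}$ there. Jensen's inequality and $\varrho^{j+1}\leq4$ give
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|S(\varrho e^{{\rm i}\theta})|\,d\theta\geq\log(h/4).
\end{equation}
Let $q$ be any polynomial of degree at most $j+1$. As a polynomial in $z$,
$q[\zeta,z]$ has degree at most $j$, and its coefficient of $z^j$ is $q^{(j+1)}$.
Using \eqref{right} again, we obtain
$$
q(\zeta)S(\zeta)=\hat g_{\alpha_0}^*(\zeta I-B)^{-1}q(B)y+q^{(j+1)}h_{\alpha_0}.
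$$
On $|\zeta|=\varrho$ we have $\|(\zeta I-B)^{-1}\|\leq j$. Let $M(q)$ be the geometric
mean of $|q|$ on this circle. Then \eqref{jensen} yields
\begin{equation}\label{mahler}
M(q)\leq4\left(jK\,\frac{\|q(B)y\|}{h}+|q^{(j+1)}|\right).
\end{equation}
Mahler's inequality \cite{mahler60} states that
\begin{equation}\label{coef}
|q^{(i)}|\varrho^i\leq\binom{d}{i}M(q)\quad\mbox{if }\deg q\leq d.
\end{equation}

For the entries of $Q$, the first bound in \eqref{sizeq} is part of \eqref{event}.
Hence $M(Q_{\alpha a})\lesssim1$ by \eqref{mahler}. Taking $d=j$ in \eqref{coef}, we
get $\|Q_{\alpha a}\|_\varrho\lesssim2^j$ and $|Q_{\alpha a}^{(j-1)}|\lesssim1$.

Next, \eqref{right} and \eqref{defh} show that
$$
\sum_{a=1}^s\hat g_a^*BQ_{\alpha a}(B)y=\langle z\mathbf{Q}_\alpha,P\rangle
=h'_\alpha+\sum_{a=1}^sQ_{\alpha a}^{(j-1)}h_a.
$$
The left-hand side has modulus at most $sK^2h$, so $|h'_\alpha|\lesssim h$. Now
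\eqref{event} gives $\|W_{\alpha a}(B)y\|\lesssim h$. Since
$|W_{\alpha a}^{(j+1)}|\leq1$, \eqref{mahler} and \eqref{coef} with $d=j+1$ give
$\|W_{\alpha a}\|_\varrho\lesssim2^j$. This proves \eqref{sizeq}.

Finally, let $p$ attain the minimum in \eqref{defw}. Since $\deg(p-P)<k$,
\eqref{leftorth} implies
$$
h=|\langle\mathbf{Q}_{\alpha_0},p\rangle|
\leq\sum_{a=1}^s\|\hat g_a\|\,\|Q_{\alpha_0a}(B)\|\,w,
$$
and \eqref{hw} follows from \eqref{normq} and \eqref{sizeq}.
\qed

The first bound in \eqref{sizeq} says little about $y$ if the left polynomials have
a common zero near the spectrum of $B$. We next show how close they can come to
having one.

\begin{theorem}\label{nozero}
For all $|\lambda|\leq\varrho$,
\begin{equation}\label{mubound}
\mu(\lambda):=\Big(\sum_{q\in\mathcal{F}}|q(\lambda)|^2\Big)^{1/2}
\gtrsim\left(2^{-j}h\right)^{1/s}.
\end{equation}
\end{theorem}

{\em Proof}.
Define the polynomials
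$$
N_\alpha(\zeta)=\sum_{a=1}^s\hat g_a^*Q_{\alpha a}[\zeta,B]v,\qquad
N'(\zeta)=\sum_{a=1}^s\hat g_a^*W_{\alpha_0a}[\zeta,B]v,
$$
let $\mathbf{N}=(N_1,\ldots,N_s)^T$, and consider the determinant of order $s+1$
$$
D(\zeta)=\det\begin{pmatrix}Q(\zeta)&\mathbf{N}(\zeta)\\
\mathbf{W}_{\alpha_0}(\zeta)&N'(\zeta)\end{pmatrix}.
$$
We claim that $D$ is the constant $h_{\alpha_0}$. Let $\mathbf{f}(\zeta)$ be the column
with entries $\hat g_a^*(\zeta I-B)^{-1}v$. By \eqref{leftorth} and \eqref{defh}, as
$\zeta\to\infty$,
\begin{align*}
E_\alpha&:=\mathbf{Q}_\alpha\mathbf{f}-N_\alpha
=\sum_{a=1}^s\hat g_a^*(\zeta I-B)^{-1}Q_{\alpha a}(B)v
=h_\alpha\zeta^{-k-1}+O(\zeta^{-k-2}),\\
E'&:=\mathbf{W}_{\alpha_0}\mathbf{f}-N'=O(\zeta^{-k-1}).
\end{align*}
Put $\mathbf{E}=(E_1,\ldots,E_s)^T$. A column operation and a Schur complement give
$$
D=-\det Q\cdot\left(E'-\mathbf{W}_{\alpha_0}Q^{-1}\mathbf{E}\right).
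$$
Here $\det Q=\zeta^k+O(\zeta^{k-1})$ and
$\mathbf{W}_{\alpha_0}Q^{-1}=\zeta e_{\alpha_0}^T+O(1)$, where $e_{\alpha_0}$ is a
coordinate vector. Thus $D=h_{\alpha_0}+O(\zeta^{-1})$. Since $D$ is a polynomial, the
claim follows.

Now let $|\lambda|\leq\varrho$. Each of the first $s$ columns in $D(\lambda)$ has norm
at most $\mu(\lambda)$. By \eqref{normq} and \eqref{sizeq}, the last column has norm
$\lesssim2^j$. Hadamard's inequality gives $h\lesssim2^j\mu(\lambda)^s$, which implies
\eqref{mubound}.
\qed

\begin{remark}
That $D$ is constant is an instance of Mahler's determinant relation for
Hermite--Pad\'e forms \cite{mahler68}. What matters here is that a common near-zero
makes $s$ columns small at the same time. This is where several shadow vectors do
better than one.
\end{remark}

\section{Lagrange interpolation and the near optimality of IDR($s$)}\label{near}

\subsection{Interpolation at the zeros of a random combination}

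The next theorem recovers a vector from its images under polynomials that have no
common zero. Its statement is deterministic, and $B$ need not be diagonalizable.

\begin{theorem}\label{lagrange}
Let $\|B\|\leq1<\varrho\leq2$, and let $q_1,\ldots,q_\nu$ be polynomials of degree at
most $d$ such that
$$
\|q_i\|_\varrho\leq L,\qquad\|q_i(B)y\|\leq\epsilon,\qquad
\mu(\lambda):=\Big(\sum_i|q_i(\lambda)|^2\Big)^{1/2}\geq\mu_0>0
\quad\mbox{for }|\lambda|\leq\varrho.
$$
Then
\begin{equation}\label{bezout}
\|y\|\leq128\,\nu^{5/2}\left(d^2+\frac1{\varrho-1}\right)\frac{L\epsilon}{\mu_0^2}.
\end{equation}
\end{theorem}

{\em Proof}.
We first choose the nodes. Let $q=\sum_i\xi_iq_i$, where the $\xi_i$ are independent
circular complex Gaussian variables with ${\cal E}|\xi_i|^2=1$, and ${\cal E}$ denotes
expectation. Define
$$
I_1=\sum_{q(\theta)=0,\ |\theta|<\varrho}\frac1{|q'(\theta)|},\qquad
I_2=\frac1{2\pi}\oint_{|\zeta|=\varrho}\frac{|d\zeta|}{|q(\zeta)|},\qquad
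I_3=\sum_i|\xi_i|.
$$
Clearly ${\cal E}I_3\leq\nu$. Since $q(\zeta)$ is Gaussian with variance
$\mu(\zeta)^2$, we have ${\cal E}|q(\zeta)|^{-1}=\sqrt{\pi}/\mu(\zeta)$, and so
${\cal E}I_2\leq4/\mu_0$.

For $I_1$ we use the Kac--Rice argument. With $d\sigma$ denoting area measure,
$$
I_1\leq\liminf_{t\to0}\frac1{\pi t^2}\int_{|\zeta|<\varrho,\ |q(\zeta)|\leq t}
|q'(\zeta)|\,d\sigma.
$$
Indeed, a simple zero $\theta$ contributes $1/|q'(\theta)|$ to the limit, and a
multiple zero makes it infinite. Let $\mu_1=(\sum_i|q_i'|^2)^{1/2}$. At a fixed
$\zeta$ we can write $q'=\beta q+\tilde q$, where $|\beta|\leq\mu_1/\mu$ and
$\tilde q$ is independent of $q$ with variance at most $\mu_1^2$. Moreover,
${\rm Prob}(|q|\leq t)\leq t^2/\mu^2$. Hence
$$
{\cal E}\left(|q'|\,\mathbf{1}_{|q|\leq t}\right)\leq
\frac{t^2\mu_1}{\mu^2}\left(1+\frac{t}{\mu}\right).
$$
Almost everywhere, $\mu_1/\mu\leq\sum_i|q_i'/q_i|$, where the sum is over the nonzero
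$q_i$. The right-hand side is at most a sum of $\nu d$ terms of the form
$|\zeta-z|^{-1}$, and each has integral at most $2\pi\varrho$ over the disc. Fatou's
lemma now gives
$$
{\cal E}I_1\leq\frac1\pi\int_{|\zeta|<\varrho}\frac{\mu_1}{\mu^2}\,d\sigma
\leq\frac{4\nu d}{\mu_0}.
$$
By Markov's inequality we can fix $\xi$ so that
\begin{equation}\label{goodxi}
I_1\leq16\nu d/\mu_0,\qquad I_2\leq16/\mu_0,\qquad I_3\leq4\nu.
\end{equation}
Then $q$ has no zeros on the circle, and its zeros inside are simple. Also
$\|q\|_\varrho\leq4\nu L$ and $\|q(B)y\|\leq4\nu\epsilon$.

We now interpolate. Apply the identity
$$
(\zeta I-B)^{-1}=\frac{q[\zeta,B]}{q(\zeta)}+\frac{(\zeta I-B)^{-1}q(B)}{q(\zeta)}
$$
to $y$ and integrate over $|\zeta|=\varrho$. This gives
\begin{equation}\label{expand}
y=\sum_{q(\theta)=0,\ |\theta|<\varrho}\frac{y_\theta}{q'(\theta)}
+\frac1{2\pi{\rm i}}\oint_{|\zeta|=\varrho}\frac{(\zeta I-B)^{-1}q(B)y}{q(\zeta)}\,d\zeta,
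\qquad y_\theta=q[\theta,B]y.
\end{equation}
Here $q[\theta,z]/q'(\theta)$ is the Lagrange polynomial of the node $\theta$ among
the zeros of $q$. Each $y_\theta$ is an approximate eigenvector, because
$(B-\theta I)y_\theta=q(B)y$. For a given $\theta$, choose $i$ with
$|q_i(\theta)|\geq\mu_0/\sqrt{\nu}$. From
$q_i(\theta)I=q_i(B)-q_i[\theta,B](B-\theta I)$ we obtain
$$
q_i(\theta)y_\theta=q[\theta,B]\,q_i(B)y-q_i[\theta,B]\,q(B)y.
$$
By \eqref{normq}, it follows that $\|y_\theta\|\leq8\nu^{3/2}dL\epsilon/\mu_0$.
Substituting this and \eqref{goodxi} into \eqref{expand}, we get
$$
\|y\|\leq\frac{128\,\nu^{5/2}d^2L\epsilon}{\mu_0^2}
+\frac{64\,\nu\epsilon}{(\varrho-1)\mu_0}.
$$
Since $\mu_0\leq\sqrt{\nu}L$, this implies \eqref{bezout}.
\qed

\begin{remark}
The sum $I_1$ plays the part that the values of the Lagrange polynomials at zero
play in \cite{jia}. Theorem~\ref{lagrange} is also an estimate of corona type
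\cite{carleson}, and a loss $\mu_0^{-2}$ is familiar from B\'ezout's identity for two
polynomials \cite{fricain}. For our purpose it is essential that the power of $\mu_0$
does not grow with $d$. A bound based on the pairwise distances between the nodes
would not have this property.
\end{remark}

\subsection{The comparison with GMRES}

We can now present the main result.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $A$ be
nonsingular, $r_0\neq0$, $s\geq2$ and $0<\delta<1$. With probability at least
$1-\delta$, for all $j\geq1$ with $k=js<m$, the Petrov--Galerkin residual $\hat r_k$
exists, is unique, and satisfies
\begin{equation}\label{mainpg}
\frac{\|\hat r_k\|}{\|r_0\|}\leq\left(\frac{k}{\delta}\right)^c
\left(4\kappa^3\right)^j\,t_k^{\,1-2/s}.
\end{equation}
On the same event, for any parameters obeying \eqref{omega} and each such $j$ for
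which Algorithm~\ref{alg:idr} reaches $r_{k+j}$,
\begin{equation}\label{mainidr}
\frac{\|r_{k+j}\|}{\|r_0\|}\leq\left(\frac{k}{\delta}\right)^c
\left(8\kappa^4\right)^j\,t_k^{\,1-2/s}.
\end{equation}
\end{theorem}

{\em Proof}.
Existence and uniqueness follow from Proposition~\ref{generic}. Fix $j$, scale $A$ as
in Section~\ref{alg}, and assume \eqref{event}. Apply Theorem~\ref{lagrange} to the
family $\mathcal{F}$, with $\nu=2s^2$, $d=j+1$ and $\varrho=1+1/j$.
Theorems~\ref{size} and \ref{nozero} allow us to take $L\lesssim2^j$,
$\epsilon\lesssim h$ and $\mu_0\gtrsim(2^{-j}h)^{1/s}$. Therefore
$$
\|y\|\lesssim2^jh\left(2^{-j}h\right)^{-2/s}=2^{j(1+2/s)}h^{1-2/s}.
$$
Since $s\geq2$, we may insert \eqref{hw} and obtain
\begin{equation}\label{monic}
\|y\|\lesssim4^jw^{1-2/s}.
\end{equation}

Let $\beta=\|A^{k+j-1}r_0\|\leq\kappa^{k+j-1}\|r_0\|$. By \eqref{PR},
$$
\|\hat r_k\|=\beta\|B^{j-1}y\|\leq\beta\|y\|,\qquad
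\beta w\leq\|A^{j-1}r_k^G\|\leq\kappa^{j-1}t_k\|r_0\|.
$$
Combining these relations with \eqref{monic} and $2k/s=2j$, we get
$$
\|\hat r_k\|\lesssim4^j(\beta w)^{1-2/s}\beta^{2/s}
\leq4^j\kappa^{3j-1}t_k^{1-2/s}\|r_0\|.
$$

Now use Theorem~\ref{grad} with $\delta/(2j^2)$ in place of $\delta$ for each $j$. The
failure probabilities sum to less than $\delta$, and $K=2C_1j^2k^3/\delta$ is bounded by
a fixed power of $k/\delta$, because $k\geq2$. This proves \eqref{mainpg}. Finally,
\eqref{omega} gives $\|\Omega_j(A)\|\leq(1+\kappa)^j\leq(2\kappa)^j$, and
\eqref{mainidr} follows from Proposition~\ref{factor}.
\qed

\begin{remark}
The comparison is with the actual GMRES residual for the given $r_0$. Every a priori
bound for GMRES, whether based on eigenvalues, the field of values or pseudospectra,
can therefore be inserted into \eqref{mainidr}. No such comparison holds for GMRES
restarted every $s$ steps: if $t_s=1$, that method never leaves $r_0$, however small
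$t_k$ becomes later.
\end{remark}

\begin{remark}
Only the range of $G$ enters \eqref{pg}, so $G$ may be orthonormalized. The bound
\eqref{mainidr} holds for every variant whose residuals factor as in
Proposition~\ref{factor} with parameters obeying \eqref{omega}. Breakdowns in the
intermediate steps of a cycle depend on the variant, and we do not analyze them; see
\cite{idr,yeung}. The bound \eqref{mainpg} needs no such proviso.
\end{remark}

\section{Convergence rates and their practical meaning}\label{rates}

In this section we work on the event of Theorem~\ref{main}, with $j$ and $k=js$ as in
\eqref{mainidr}. Recall that $r_{k+j}$ costs $k+j$ products with $A$.

\begin{theorem}\label{linear}
Suppose that $t_l\leq C_0\gamma^l$ for all $l$, where $C_0\geq1$ and $0<\gamma<1$. Then
\begin{equation}\label{gammas}
\frac{\|r_{k+j}\|}{\|r_0\|}\leq C_0\left(\frac{k}{\delta}\right)^c\gamma_s^{\,k+j},
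\qquad\gamma_s=\gamma\left(\frac{8\kappa^4}{\gamma^3}\right)^{1/(s+1)}.
\end{equation}
In particular, $\gamma_s=\gamma(1+O(1/s))$ for fixed $\kappa$ and $\gamma$, and
$\gamma_s<1$ whenever $s>2+\log(8\kappa^4)/\log(1/\gamma)$.
\end{theorem}

{\em Proof}.
We have $(8\kappa^4)^j\gamma^{k(1-2/s)}=(8\kappa^4\gamma^{s-2})^j=\gamma_s^{j(s+1)}$.
Insert this into \eqref{mainidr}.
\qed

\begin{remark}
Theorem~\ref{linear} answers the question of Section~\ref{intro}. For any
$0<\varepsilon<1$, it gives $\gamma_s\leq\gamma^{1-\varepsilon}$ as soon as
$$
s+1\geq\frac1\varepsilon\left(3+\frac{\log(8\kappa^4)}{\log(1/\gamma)}\right).
$$
This amount of storage depends neither on $n$ nor on the required accuracy. When
GMRES converges slowly, however, the required $s$ is large, and the bound does not
then explain the success of small values of $s$.
\end{remark}

When GMRES converges superlinearly, $s$ need not be large. The standard example is a
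discretized equation of the second kind.

\begin{theorem}\label{super}
Let $s\geq3$ and $A=I+T$, and let $\sigma_1\geq\sigma_2\geq\cdots$ be the singular
values of $T$. Then
\begin{equation}\label{superbound}
\frac{\|r_{k+j}\|}{\|r_0\|}\leq\left(\frac{k}{\delta}\right)^c\left(8\kappa^4\right)^j
\left(\|A^{-1}\|^k\sigma_1\cdots\sigma_k\right)^{1-2/s}.
\end{equation}
If $\sigma_i\leq\zeta i^{-\alpha}$ with $\alpha>0$, or $\sigma_i\leq\zeta\rho^{-i}$ with
$\rho>1$, then the right-hand side is at most
$$
C^k(k!)^{-\alpha(1-2/s)}\qquad\mbox{or}\qquad C^k\rho^{-(1-2/s)k^2/2},
$$
respectively, where $C$ depends only on $\kappa$, $\|A^{-1}\|$, $\zeta$ and $\delta$.
\end{theorem}

{\em Proof}.
Moret \cite{moret} has shown that $t_k\leq\|A^{-1}\|^k\sigma_1\cdots\sigma_k$. Insert
this into \eqref{mainidr} and use the assumed decay.
\qed

\begin{remark}
Thus the common choice IDR(4) converges superlinearly on such problems, at a rate
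independent of the mesh, although its storage is fixed and $T$ may be far from normal.
\end{remark}

\section{Examples on the sharpness of the bound}\label{examples}

We now show that the exponent and the power of $\kappa$ in \eqref{mainpg} have the
right order. Here we use Lagrange interpolation as in \cite{jia}, with the eigenvalues
as nodes and a starting vector whose components are graded.

\begin{theorem}\label{lower}
Let $s,j\geq2$, $k=js$, $0<\eta\leq\frac12$, $D\geq1$ and $\chi=(D/\eta)^{j-1}$. There
are a positive definite diagonal matrix $A$ of order $n=k+1$ with $\kappa\leq4D$ and a
real vector $r_0$ of grade $n$ such that
\begin{equation}\label{lower1}
t_k\geq\frac{(\eta/2)^k}{8\sqrt{k}\,\chi}
\end{equation}
and, with probability greater than $\frac12$,
\begin{equation}\label{lower2}
\|\hat r_k\|\geq\frac{\chi}{9\sqrt{n}}\,\|r_k^G\|.
\end{equation}
\end{theorem}

{\em Proof}.
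Let $x_1,\ldots,x_k$ be the zeros of the Chebyshev polynomial $T_k$. Take
$A={\rm diag}(\lambda_i)$ with $\lambda_i=1+\eta x_i$ for $i\leq k$ and
$\lambda_n=1+D$, and take $r_0=(1,\ldots,1,\tau)^T$ with $\tau>0$ chosen below. Let
$L_1,\ldots,L_n$ be the Lagrange polynomials of these nodes, and put
$$
\phi'=(L_1(0),\ldots,L_k(0))^T,\qquad
\phi=(L_1(0),\ldots,L_k(0),L_n(0)/\tau)^T.
$$
By interpolation, the vectors $p(A)r_0$ with $p\in\Pi_k$ are exactly the solutions $u$
of $\phi^Tu=1$. Hence $\|r_k^G\|=1/\|\phi\|$. Choose $\tau$ so that
$|L_n(0)|/\tau=\chi\|\phi'\|$. Then
\begin{equation}\label{gmresex}
\frac1{\sqrt2\,\chi\|\phi'\|}\leq\|r_k^G\|\leq\frac1{\chi\|\phi'\|}.
\end{equation}

For $i\leq k$ we have $|T_k'(x_i)|\geq k$, and so
$$
|L_i(0)|=\frac{T_k(1/\eta)}{(1/\eta+x_i)\,|T_k'(x_i)|}\cdot
\frac{\lambda_n}{\lambda_n-\lambda_i}\leq\frac4k\left(\frac2\eta\right)^k.
$$
Thus $\|\phi'\|\leq4(2/\eta)^k$. Interpolating $1-z/\lambda_n$ gives
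$\sum_{i\leq k}L_i(0)(1-\lambda_i/\lambda_n)=1$, whence $\|\phi'\|\geq k^{-1/2}$. Also
$|L_n(0)|=T_k(1/\eta)/T_k(D/\eta)\leq1$. Therefore $\tau\leq\sqrt{k}$ and
$\|r_0\|\leq\sqrt{2k}$, and \eqref{lower1} follows from \eqref{gmresex}.

Write $u=\hat r_k$ and $g=g_1$, with last components $u(n)$ and $g(n)$. By \eqref{pg},
$g^*(A-I)^{j-1}u=0$, so that
$$
D^{j-1}|g(n)|\,|u(n)|\leq\eta^{j-1}\|g\|\,\|u\|.
$$
Consequently
$$
1=\phi^Tu\leq\|\phi'\|\left(\|u\|+\chi|u(n)|\right)
\leq\|\phi'\|\,\|u\|\left(1+\frac{\|g\|}{|g(n)|}\right).
$$
Let $\sigma^2={\cal E}|g(n)|^2$. The events $\|g\|^2>8n\sigma^2$ and
$|g(n)|<0.4\sigma$ have probabilities at most $0.125$ and $0.32$. Outside them, the
last factor is at most $9\sqrt{n}$, and \eqref{lower2} follows from \eqref{gmresex}.
\qed

\begin{remark}
Fix $s$ and $j\geq2$. Suppose that, for some $\varepsilon,\beta\geq0$ and $C=C(s,j)$, the
bound $\|\hat r_k\|/\|r_0\|\leq C\kappa^{\beta j}t_k^{1-\varepsilon}$ holds with
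probability at least $\frac12$ for all $A$ and $r_0$. Theorem~\ref{lower} then gives
$\chi\leq C'D^{\beta j}(\chi\eta^{-k})^\varepsilon$. Letting $\eta\to0$ with $D=1$, and
then $D\to\infty$ with $\eta=\frac12$, we find
$$
\varepsilon\geq\frac{j-1}{k+j-1},\qquad
\beta\geq(1-\varepsilon)\left(1-\frac1j\right).
$$
As $j\to\infty$ these become $\varepsilon\geq1/(s+1)$ and $\beta\geq1-\varepsilon$,
while \eqref{mainpg} has $\varepsilon=2/s$ and $\beta=3$.
\end{remark}

\begin{remark}
In particular, $\|\hat r_k\|/\|r_k^G\|$ can be arbitrarily large already in the second
cycle, even for positive definite matrices with $\kappa\leq4$. The factor $\sqrt{k}$ of
the model with independent test vectors is therefore not valid for all problems.
Theorem~\ref{lower} concerns $\hat r_k$; we do not claim a matching lower bound for the
damped residual $r_{k+j}$.
\end{remark}

\section{Conclusions}\label{concl}

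We have considered whether IDR($s$) with random shadow vectors approaches full GMRES as
$s$ grows. We have proved that it does, for every nonsingular matrix and every
right-hand side, with a bound that is independent of the dimension and holds for all
cycles at once. A linear convergence factor of GMRES is retained up to a factor
$1+O(1/s)$, and superlinear convergence is retained for every $s\geq3$. For the
underlying Petrov--Galerkin residual, we have shown that the order $1/s$ of the loss
cannot be improved.

The analysis has three steps. The left polynomials nearly annihilate the residual. A
determinant identity bounds their common smallness by an $s$-th root. Lagrange
interpolation at the zeros of a random combination of them then recovers the residual.

Several questions remain. Theorem~\ref{main} gives no decay for $s=2$, and it does not
cover $s=1$, which is Bi-CGSTAB. We have not determined the best constant in the
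exponent $1-2/s$ or the best power of $\kappa$. Finally, all our results assume exact
arithmetic, and the effect of rounding errors requires a separate analysis.

\begin{thebibliography}{99}

\bibitem{templates} Barrett, R., et al.: Templates for the Solution of Linear Systems:
Building Blocks for Iterative Methods. SIAM, Philadelphia (1994)

\bibitem{carleson} Carleson, L.: Interpolations by bounded analytic functions and the
corona problem. Ann. of Math. 76, 547--559 (1962)

\bibitem{chen} Chen, T., Epperly, E.N., Meyer, R.A., Musco, C., Rao, A.: Does block size
matter in randomized block Krylov low-rank approximation? arXiv:2508.06486 (2025)

\bibitem{faber} Faber, V., Manteuffel, T.: Necessary and sufficient conditions for the
existence of a conjugate gradient method. SIAM J. Numer. Anal. 21, 352--362 (1984)

\bibitem{fletcher} Fletcher, R.: Conjugate gradient methods for indefinite systems. In:
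Lecture Notes in Math. 506, pp. 73--89. Springer, Berlin (1976)

\bibitem{freund} Freund, R.W., Nachtigal, N.M.: QMR: a quasi-minimal residual method for
non-Hermitian linear systems. Numer. Math. 60, 315--339 (1991)

\bibitem{fricain} Fricain, E., Hartmann, A., Ross, W.T., Timotin, D.: An analytic
approach to estimating the solutions of B\'ezout's polynomial identity. Preprint (2023)

\bibitem{greenbaum} Greenbaum, A.: Iterative Methods for Solving Linear Systems. SIAM,
Philadelphia (1997)

\bibitem{grigori} Grigori, L., Piccinini, L., Simunec, I.: Randomized
biorthogonalization through a two-sided Gram--Schmidt process. arXiv:2509.04386 (2025)

\bibitem{gutknecht} Gutknecht, M.H.: IDR explained. Electron. Trans. Numer. Anal. 36,
126--148 (2010)

\bibitem{jia} Jia, Z.: The regularization theory of the Krylov iterative solvers LSQR
and CGLS for linear discrete ill-posed problems, part I: the simple singular value case.
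arXiv:1701.05708 (2017)

\bibitem{kane} Kane, D.M.: The correct exponent for the Gotsman--Linial conjecture.
Comput. Complexity 23, 151--175 (2014). Lemma numbering as in arXiv:1210.1283

\bibitem{mahler60} Mahler, K.: An application of Jensen's formula to polynomials.
Mathematika 7, 98--100 (1960)

\bibitem{mahler68} Mahler, K.: Perfect systems. Compositio Math. 19, 95--166 (1968)

\bibitem{moret} Moret, I.: A note on the superlinear convergence of GMRES. SIAM J.
Numer. Anal. 34, 513--516 (1997)

\bibitem{nakatsukasa} Nakatsukasa, Y., Tropp, J.A.: Fast and accurate randomized
algorithms for linear systems and eigenvalue problems. SIAM J. Matrix Anal. Appl. 45,
1183--1214 (2024)

\bibitem{nie} Nie, Z.: Matrix anti-concentration inequalities with applications. In:
Proc. 54th ACM Symposium on Theory of Computing (2022)

\bibitem{peng} Peng, R., Vempala, S.: Solving sparse linear systems faster than matrix
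multiplication. In: Proc. ACM-SIAM Symposium on Discrete Algorithms (2021)

\bibitem{saad} Saad, Y., Schultz, M.H.: GMRES: a generalized minimal residual algorithm
for solving nonsymmetric linear systems. SIAM J. Sci. Statist. Comput. 7, 856--869 (1986)

\bibitem{shao} Shao, N.: A structural bound for cluster robustness of randomized
small-block Lanczos. arXiv:2507.10144 (2025)

\bibitem{simoncini} Simoncini, V., Szyld, D.B.: Interpreting IDR as a Petrov--Galerkin
method. SIAM J. Sci. Comput. 32, 1898--1912 (2010)

\bibitem{sleijpen10} Sleijpen, G.L.G., Sonneveld, P., van Gijzen, M.B.: Bi-CGSTAB as an
induced dimension reduction method. Appl. Numer. Math. 60, 1100--1114 (2010)

\bibitem{sleijpen95} Sleijpen, G.L.G., van der Vorst, H.A.: Maintaining convergence
properties of BiCGstab methods in finite precision arithmetic. Numer. Algorithms 10,
203--223 (1995)

\bibitem{sonneveld} Sonneveld, P.: On the convergence behavior of IDR($s$) and related
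methods. SIAM J. Sci. Comput. 34, A2576--A2598 (2012)

\bibitem{idr} Sonneveld, P., van Gijzen, M.B.: IDR($s$): a family of simple and fast
algorithms for solving large nonsymmetric systems of linear equations. SIAM J. Sci.
Comput. 31, 1035--1062 (2008)

\bibitem{strakos} Strako\v{s}, Z., Tich\'y, P.: On efficient numerical approximation of
the bilinear form $c^*A^{-1}b$. SIAM J. Sci. Comput. 33, 565--587 (2011)

\bibitem{vorst} van der Vorst, H.A.: Bi-CGSTAB: a fast and smoothly converging variant of
Bi-CG for the solution of nonsymmetric linear systems. SIAM J. Sci. Statist. Comput. 13,
631--644 (1992)

\bibitem{alg913} van Gijzen, M.B., Sonneveld, P.: Algorithm 913: an elegant IDR($s$)
variant that efficiently exploits biorthogonality properties. ACM Trans. Math. Software
38, Article 5 (2011)

\bibitem{yeung} Yeung, M.-C.: ML($n$)BiCGStab: reformulation, analysis and
implementation. arXiv:1011.5314 (2010)

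\bibitem{yeungchan} Yeung, M.-C., Chan, T.F.: ML($k$)BiCGSTAB: a BiCGSTAB variant based
on multiple Lanczos starting vectors. SIAM J. Sci. Comput. 21, 1263--1290 (1999)

\end{thebibliography}

\end{document}
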